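\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Structure of totally focal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compact totally focal submanifolds of Euclidean spaces are isoparametric.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $M$ be a smooth connected submanifold of $\R^n$ which is closed as a subset. For $p\in\R^n$ set $L_p(x)=\frac12|x-p|^2$. The point $p$ is a \emph{focal point} of $M$ if $L_p|_M$ has a degenerate critical point. Following Carter and West \cite{CW78}, $M$ is called \emph{totally focal} if, for every focal point $p$, \emph{all} critical points of $L_p|_M$ are degenerate.

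The basic examples are the \emph{isoparametric} submanifolds. These have flat normal bundle and constant principal curvatures with respect to any local parallel normal field, \cite{Terng}, \cite{CW85}, \cite{PT}. Such a submanifold is a leaf of an equidistant decomposition of $\R^n$, and its focal set is the union of the singular leaves.

Carter and West proved that compact totally focal hypersurfaces of round spheres are isoparametric, \cite{CW82}. The statement in arbitrary codimension is the main assertion of their paper \cite{CW90}. However, Terng and Thorbergsson pointed out a gap in its proof, see \cite[p.~197]{TT97} and the survey \cite{Cecil}. To our knowledge, the problem has remained open since then.

\subsection{Main results}
We settle the problem in the affirmative.

\begin{thm}\label{thm: main}
Every compact, connected, smooth, totally focal submanifold of $\R^n$ is isoparametric.
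\end{thm}

We do not assume that the submanifold is taut, analytic or contained in a sphere. Recall that a \emph{submetry} maps metric balls onto metric balls of the same radius. By the structure theory of isoparametric submanifolds, a condition on a single submanifold thus produces a whole equidistant decomposition:

\begin{cor}\label{cor: submetry}
For $M$ as in Theorem \ref{thm: main}, there is a submetry $P:\R^n\to\Delta$ onto a closed chamber of a finite reflection group, such that $M$ is a fiber of $P$ and $P^{-1}(\partial\Delta)$ is the focal set of $M$.
\end{cor}

The proof has some resemblance to the method by which Kapovitch and Lytchak analyze submetries in \cite{KL}. There, regularity of a fiber is obtained by lifting an extremal property to all points of the fiber. The blow-up of a submetry at a point is then again a submetry, and global statements such as equifocality follow by induction on the dimension.

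Here we deal with the fibers of the normal exponential map. Each of them contains a \emph{nearest} point of $M$. Total focality spreads the consequences of this minimality to the whole fiber and forces $M$ to be regular. The blow-up at a focal point turns out to be totally focal again:

\begin{thm}\label{thm: infinitesimal}
Let $M\subset\R^n$ be a totally focal submanifold, not necessarily compact. Let $f$ be a linear function or one of the functions $L_p$. Then $f|_M$ is a Morse--Bott function. Its critical manifolds are totally focal submanifolds of $\R^n$, and all of them have the same focal set.
\end{thm}

Theorem \ref{thm: main} is false without compactness, see Example \ref{ex: band}. Its infinitesimal version survives:

\begin{cor}\label{cor: noncompact}
Let $M\subset\R^n$ be totally focal, not necessarily compact. For any $p\in\R^n$, the critical manifolds of $L_p|_M$ are mutually parallel isoparametric submanifolds.
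\end{cor}

Several steps have predecessors. For \emph{taut} submanifolds, the Morse--Bott property is a theorem of Ozawa \cite{Ozawa}, and perturbations of critical manifolds were studied by Chi \cite{Chi}. We rely on the algebraicity of proper Dupin hypersurfaces, proved by Cecil, Chi and Jensen \cite{CCJ} along lines suggested by Pinkall. Analyticity and tautness of general smooth Dupin submanifolds are the subject of the recent preprint \cite{Wie} of Wiesendorf. We do not use that preprint, and we claim no priority for the auxiliary Propositions \ref{prop: analytic} and \ref{prop: bott}.

The new steps are the second part of Theorem \ref{thm: infinitesimal} and the resulting rigidity of double normals, Proposition \ref{prop: double}. The latter shows that $M$ is transnormal in the sense of Robertson \cite{Rob}, a notion related to isoparametric submanifolds in \cite{CW85}. The idea of moving an extremal common normal along curvature leaves appears in the work of Miyaoka \cite{Miy}.

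\subsection{Questions}
The non-compact case seems to have a rigid structure of its own.

\begin{quest}
Can the non-compact totally focal submanifolds be classified? Is each of them diffeomorphic to a vector bundle over a compact isoparametric submanifold?
\end{quest}

The counterparts of isoparametric submanifolds in symmetric spaces are the equifocal submanifolds of \cite{TT95}.

\begin{quest}
Is every compact totally focal submanifold of a simply connected compact symmetric space equifocal?
\end{quest}

\subsection{Organization of the paper}
Section \ref{sec: prel} contains notation and the required facts about isoparametric submanifolds. In Section \ref{sec: small} we show that the focal set is small, and in Section \ref{sec: analytic} we deduce that $M$ is analytic. Theorem \ref{thm: infinitesimal} is proved in Section \ref{sec: inf}. Compactness is not needed up to that point. In Section \ref{sec: double} we study double normals, and in Section \ref{sec: end} we prove Theorem \ref{thm: main} and the corollaries.

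\section{Preliminaries}\label{sec: prel}

\subsection{Notation}
Submanifolds are embedded and of class $\mathcal C^\infty$. Totally focal submanifolds are always connected and closed in $\R^n$. We write $\nu M$ for the normal bundle, $A_v$ for the shape operator and
$$E:\nu M\to\R^n,\qquad E(v)=x+v\quad\text{for } v\in\nu_xM,$$
for the normal exponential map. The focal set $F$ is the set of critical values of $E$. Thus, $M$ is totally focal if and only if every point of $E^{-1}(F)$ is critical. By $\cH^k$ we denote the Hausdorff measure.

Let $\cS$ be the vector space of functions $z\mapsto a|z|^2+\langle b,z\rangle+c$ on $\R^n$. For $a\neq0$, such a function is a non-zero multiple of some $L_p$, up to a constant. Again up to constants, the elements of $\cS$ whose restrictions to $M$ are critical at $x\in M$ are
\begin{equation}\label{eq: f}
f_{v,\kappa}(z)=\frac\kappa2|z-x|^2-\langle v,z-x\rangle,\qquad v\in\nu_xM,\ \kappa\in\R.
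\end{equation}
The Hessian of $f_{v,\kappa}|_M$ at $x$ equals $\kappa-A_v$. Let $c$ be a geodesic in $M$ starting at $x$, and let $v(t)$ be the normal parallel translate of $v$ along $c$. Then
\begin{equation}\label{eq: third}
(f_{v,\kappa}\circ c)'''(0)=-\langle v,c'''(0)\rangle=-\frac d{dt}\Big|_{t=0}\langle A_{v(t)}c'(t),c'(t)\rangle .
\end{equation}

A critical point of a function is a \emph{fold} if the kernel of the Hessian is a line $\R e$ and the third derivative along a curve with initial velocity $e$ is non-zero. This does not depend on the choice of the curve. We say that $M$ \emph{has no folds} if no function $f|_M$ with $f\in\cS$ has a fold.

A function is \emph{Morse--Bott} if each component of its critical set is a submanifold whose tangent spaces are the kernels of the Hessian. These components are the \emph{critical manifolds}.

\subsection{Isoparametric submanifolds}
We will use the following part of the classical structure theory, \cite{Terng}, \cite[Chapter 6]{PT}.

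\begin{thm}\label{thm: terng}
Let $C\subset\R^n$ be a compact connected isoparametric submanifold, and split $\R^n=V\times V^\perp$, where $V$ is the affine hull of $C$. Then the parallel sets $\{x+\eta(x):x\in C\}$, with $\eta$ a parallel normal field, are exactly the fibers of a submetry
$$P=P_0\times Id:V\times V^\perp\to\Delta=\Delta_0\times V^\perp .$$
Here $\Delta_0$ is a simplicial cone which is a closed chamber of a finite reflection group, and $P_0^{-1}(0)$ is a point. The focal set of $C$ is $P^{-1}(\partial\Delta)$. Its complement is connected and dense, and $P$ is analytic on this complement.
\end{thm}

The focal set remembers the decomposition:

\begin{lem}\label{lem: same}
If two compact connected isoparametric submanifolds of $\R^n$ have the same focal set, then the associated submetries have the same fibers.
\end{lem}

\begin{proof}
We recover the fibers of $P$ from the focal set $F$. Write $\Delta=\{\alpha_1\geq0,\dots,\alpha_r\geq0\}$ with independent linear forms $\alpha_i$ of norm one. Since $P$ is a submetry, the distance function to $F$ is
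$$d_F=d_{\partial\Delta}\circ P=\min_i\,\alpha_i\circ P .$$
Hence the functions $\alpha_i\circ P$ are precisely the analytic functions on the connected set $\R^n\setminus F$ which agree with $d_F$ on some non-empty open set. So $F$ determines them up to order. Their common zero set in $\R^n$ is an affine subspace parallel to $V^\perp$. Therefore $F$ also determines the projection onto $V^\perp$, and with it the fibers of $P$.
\end{proof}

\subsection{Dupin hypersurfaces}\label{subsec: dupin}
Let $\Sigma\subset\R^n$ be a hypersurface without folds. By \eqref{eq: third}, any simple principal curvature of $\Sigma$ is constant along its lines of curvature. Consequently, the following classical statement applies, \cite[Chapter 2, Theorems 4.5 and 4.8]{CR}. If a principal curvature $\kappa$ has constant multiplicity $m$ on an open set, then $\kappa$ and its principal distribution are smooth there. The distribution is integrable, $\kappa$ is constant on its leaves, and the leaves are open subsets of round $m$-spheres or of $m$-planes.

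In particular, an open subset of $\Sigma$ with a constant number of distinct principal curvatures is a \emph{proper Dupin hypersurface}. For those we have, \cite{CCJ}:

\begin{thm}\label{thm: ccj}
A connected proper Dupin hypersurface of $\R^n$ is analytic and contained in the zero set of a non-zero polynomial.
\end{thm}

\section{The focal set is small}\label{sec: small}

\subsection{Nearest points}
All our statements are trivial if $\dim M$ equals $0$ or $n$, and we exclude these cases. The next argument is familiar from the study of conjugate cut points, compare \cite{Hebda}.

\begin{prop}\label{prop: null}
If $M\subset\R^n$ is totally focal, then $\cH^{n-1}(F)=0$.
\end{prop}

\begin{proof}
For a unit normal vector $v$, let $\kappa(v)$ be the largest eigenvalue of $A_v$. The map $\phi(v)=E(v/\kappa(v))$ is locally Lipschitz on the open subset $\{\kappa>0\}$ of the unit normal bundle, which has dimension $n-1$. Let $G$ be the set of those $v$ in this subset whose foot point is a nearest point of $M$ to $\phi(v)$.

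For $p\in F$, any nearest point is a degenerate minimum of $L_p|_M$, by total focality. Hence $F=\phi(G)$.

Let $v\in G$ have foot point $x$, and assume that $\kappa$ is differentiable at $v$. Choose a unit vector $e$ with $A_ve=\kappa(v)e$. Let $c$ and $v(t)$ be as in \eqref{eq: third}, with $c'(0)=e$. The function $f_{v,\kappa(v)}\circ c$ has a degenerate minimum at $0$, so its third derivative vanishes. Moreover,
$$\kappa(v(t))\geq\langle A_{v(t)}c'(t),c'(t)\rangle ,$$
with equality at $t=0$. Thus \eqref{eq: third} shows that $\kappa(v(t))$ has derivative $0$ at $t=0$. Therefore $\phi(v(t))$ has derivative $e-A_ve/\kappa(v)=0$.

We have shown that the differential of $\phi$ is not injective at almost all points of $G$. The area formula gives $\cH^{n-1}(\phi(G))=0$.
\end{proof}

\begin{cor}\label{cor: cover}
Let $M$ be compact and totally focal. Then $\Omega=\R^n\setminus F$ is open, connected and contains $M$. The map $E:E^{-1}(\Omega)\to\Omega$ is a covering with finitely many sheets.
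\end{cor}

\begin{proof}
The map $E$ is proper, so $F$ is closed. A closed $\cH^{n-1}$-null set does not separate $\R^n$. Any $x\in M$ is a non-degenerate critical point of $L_x|_M$, hence $x\in\Omega$. Over $\Omega$, the map $E$ is a proper local diffeomorphism.
\end{proof}

\subsection{Absence of folds}
The information gained at nearest points now extends to all critical points.

\begin{lem}\label{lem: nofolds}
A submanifold of $\R^n$, closed or not, whose focal set is $\cH^{n-1}$-null has no folds.
\end{lem}

\begin{proof}
Assume that $f_{v,\kappa_0}$ has a fold at $x$, with kernel $\R e$. Then $v\neq0$, and we may assume $|v|=1$. The simple eigenvalue $\kappa_0$ of $A_v$ extends to a smooth eigenvalue function $\kappa$ near $v$ in the unit normal bundle. By \eqref{eq: third}, the derivative of $\kappa$ along the horizontal lift of its eigenvector is non-zero. This is an open condition, so after moving $v$ slightly we may assume in addition that $\kappa(v)\neq0$.

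The vectors $w/\kappa(w)$, with $w$ near $v$, form a hypersurface in $\nu M$ consisting of critical points of $E$. At $v/\kappa(v)$ the kernel of $dE$ is spanned by the horizontal lift of the eigenvector, which is transversal to this hypersurface. Hence $E$ immerses a piece of the hypersurface into the focal set, a contradiction.
\end{proof}

\section{Analyticity}\label{sec: analytic}

We call a smooth function \emph{flat} at a point if its Taylor series vanishes there. If a function is not flat at a point, then its zero set is nowhere dense near that point. We refer to \cite{BCR} for semialgebraic sets and Nash functions. In particular, a formal power series which is algebraic over the polynomial ring is the Taylor series of a Nash function, \cite[Section 8.1]{BCR}.

For a symmetric operator $A$ and $j\geq 0$, set
$$\delta_j(A)=\det\big(\tr A^{a+b}\big)_{0\leq a,b<j}\,,$$
with $\delta_0=1$. This is the Gram determinant of $Id,A,\dots,A^{j-1}$. It is non-zero if and only if $A$ has at least $j$ distinct eigenvalues.

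\begin{prop}\label{prop: analytic}
A connected hypersurface $\Sigma\subset\R^n$ without folds is analytic.
\end{prop}

\begin{proof}
Let $g$ be the maximal number of distinct principal curvatures of $\Sigma$, and let $\Sigma^g$ be the open set on which it is attained. By Theorem \ref{thm: ccj}, $\Sigma^g$ is analytic, and some polynomial $R\neq0$ vanishes on one of its components. Let $U$ be the union of all components of $\Sigma^g$ on which $R$ vanishes identically.

It suffices to show that every $p\in\bar U$ has a neighborhood in $\Sigma$ which is analytic and contained in $\bar U$. We proceed in four steps.

\emph{Step 1: an analytic model.} Write $\Sigma$ near $p$ as the graph of a smooth function $u$ on a ball $B\subset\R^{n-1}$, with $p$ lying over the center $0$. We identify this graph with $B$. The function $R(x,u(x))$ vanishes on $U\cap B$, hence it is flat at $0$. So the Taylor series of $u$ is algebraic. After shrinking $B$, it is the Taylor series of a Nash function $\tilde u$ on $B$ with $R(x,\tilde u(x))=0$. Denote the graph of $\tilde u$ by $\tilde\Sigma$.

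Write $R(x,t)=(t-\tilde u(x))^kR_1(x,t)$, where $R_1$ is a polynomial in $t$ with Nash coefficients and $R_1(x,\tilde u(x))\not\equiv0$. Then $R_1(x,u(x))$ is not flat at $0$. Shrinking $B$ again, we may assume that its zero set is nowhere dense. It follows that $u=\tilde u$ on $U\cap B$. Thus $u$ and $\tilde u$ agree to infinite order at all points of $\bar U\cap B$.

By analyticity, $\tilde\Sigma$ has exactly $g$ distinct principal curvatures over an open, dense, semialgebraic set $B^g\subset B$, and fewer elsewhere. We have $U\cap B\subset B^g$. Any point of $\bar U\cap B^g$ belongs to $\Sigma^g$, hence to $U$. So $U\cap B$ is a union of components of $B^g$. In particular, it is semialgebraic.

If $U\cap B$ is dense in $B$, then $u=\tilde u$ and we are done. Assume that it is not dense.

\emph{Step 2: a transversal principal distribution.} The boundary of $\bar U\cap B$ in $B$ separates $B$, so it has dimension $n-2$. Stratifying, we find a small ball which is cut by a smooth hypersurface $H$ into two sides. One side $U^+$ lies in $U$, and the other one is disjoint from $\bar U$.

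On $U^+$, the orthogonal projections onto the $g$ principal spaces are bounded, continuous and semialgebraic. The frontier of the graph of such a map has dimension at most $n-2$. Hence the set of its limit values at a generic point of $H$ is finite. This set is also connected, so it is a single point. Passing to a smaller ball, we may therefore assume that all these projections extend continuously to $H$.

Fix $p'\in H$. The limits of the principal spaces span $T_{p'}\Sigma$, so one of them is not tangent to $H$. Let $T$ be the corresponding distribution on $U^+$, let $m$ be its dimension and $\kappa$ its principal curvature.

Let $N\in T_{p'}\Sigma$ be the unit normal to $H$ which points out of $U^+$. Denote by $X$ the normalized orthogonal projection of the constant vector $N$ to $T$. Near $p'$, the field $X$ is smooth on $U^+$, continuous up to $H$, and points transversally outwards along $H$. Hence the trajectory of $X$ through a point $z\in U^+$ close to $p'$ reaches $H$ after a finite time $t_0$, at a point $p''$ close to $p'$.

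\emph{Step 3: the multiplicity of $\kappa$ at $p''$ equals $m$.} Let $Y\subset U^+$ be a small submanifold through $z$ whose tangent space at $z$ is complementary to $T$. For $y\in Y$, let $c_y$ be the trajectory of $X$ with $c_y(0)=y$. It is a gradient line of a linear function on a round sphere or a plane, hence a unit speed arc of a circle or a line. Such a curve is determined by its $2$-jet at $0$. Thus $c_y(t)$ extends to a smooth map $Y\times\R\to\R^n$.

Let $\nu$ be the unit normal field of $\Sigma$ and $A$ the shape operator. Along a leaf of $T$, the function $\kappa$ and the vector $\nu(x)+\kappa x$ are constant. So, for $0\leq t<t_0$ and $y$ close to $z$,
$$\nu(c_y(t))+\kappa(y)\,c_y(t)=q(y),$$
where $q$ does not depend on $t$. We differentiate in a direction $w\in T_zY$ and set $J_w(t)=\partial_wc_y(t)$. This gives
$$(\kappa-A)J_w(t)=dq(w)-d\kappa(w)\,c_z(t).$$
The left hand side is orthogonal to $c_z'(t)\in\ker(\kappa-A)$. The $t$-derivative of the right hand side is a multiple of $c_z'(t)$. Hence the norm of this vector does not depend on $t$. It is positive at $t=0$ whenever $w\neq0$.

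Letting $t\to t_0$, we see that $\kappa-A$ has rank at least $\dim Y=n-1-m$ at $p''$. By continuity, the multiplicity of $\kappa$ at $p''$ is at least $m$. So it equals $m$.

\emph{Step 4: crossing $H$.} Near $p''$, the shape operator of $\Sigma$ splits smoothly as $A_1\oplus A_2$. Here $A_1$ has the $m$ eigenvalues close to $\kappa(p'')$, and $A_2$ has the remaining ones. The same splitting exists on $\tilde\Sigma$, where it is analytic.

On $\tilde\Sigma$, the analytic function $\delta_{g-1}(A_2)$ does not vanish at points of $U^+$. Therefore the function $\delta_{g-1}(A_2)$ on $\Sigma$ is not flat at $p''$. So $A_2$ has at least $g-1$ distinct eigenvalues on a dense subset of a neighborhood of $p''$ in $\Sigma$. By the maximality of $g$, the operator $A_1$ is scalar on this dense subset, hence on the whole neighborhood.

Thus $\kappa$ has constant multiplicity $m$ near $p''$, and its leaves are transversal to $H$. All leaves in a suitable small foliation chart around $p''$ meet $U^+$. Such a leaf is a connected piece of a sphere or a plane, and an open part of it lies in the analytic hypersurface $\tilde\Sigma$. Hence it lies in $\tilde\Sigma$ entirely.

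It follows that $\Sigma=\tilde\Sigma$ in a neighborhood of $p''$. In this neighborhood $R$ vanishes and $\Sigma^g$ is dense. The components of $\Sigma^g$ which meet it are analytic, so they belong to $U$. Then $p''$ is an interior point of $\bar U$, in contradiction to $p''\in H$.
\end{proof}

\begin{cor}\label{cor: analytic}
Any totally focal submanifold $M\subset\R^n$ is analytic and has no folds.
\end{cor}

\begin{proof}
The second claim follows from Proposition \ref{prop: null} and Lemma \ref{lem: nofolds}.

Let $\Sigma$ be a component of the tube of small radius $\epsilon$ over a small ball in $M$. The normal exponential map of $\Sigma$ is the map $E$ written in polar coordinates. So the focal set of $\Sigma$ lies in $F$ if $M$ is a hypersurface, and in $F\cup M$ otherwise. In both cases it is $\cH^{n-1}$-null. By Lemma \ref{lem: nofolds} and Proposition \ref{prop: analytic}, $\Sigma$ is analytic. The ball in $M$ is the image of $\Sigma$ under the analytic map $z\mapsto z-\epsilon\nu(z)$ of constant rank, so it is analytic as well.
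\end{proof}

\section{Infinitesimal structure}\label{sec: inf}

\subsection{Local reduction}\label{subsec: reduction}
Throughout this section $M$ is totally focal. Unless stated otherwise, critical points of elements of $\cS$ are those of their restrictions to $M$.

Let $x$ be a critical point of $f\in\cS$. We normalize $x=0$ and $f(0)=0$. Let $K\subset T_0M$ be the kernel of the Hessian. The orthogonal projection to $T_0M=K\oplus K^\perp$ provides analytic coordinates $(y,y')$ on $M$.

For small $h\in\cS$ and small $y\in K$, the equation $\partial_{y'}(f+h)=0$ has a unique small solution $y'$. Denote the corresponding point of $M$ by $\psi(y,h)$, and set
$$\Phi(y,h)=(f+h)(\psi(y,h)).$$
The maps $\psi$ and $\Phi$ are analytic. Through $\psi(\cdot,h)$, the critical points of $\Phi(\cdot,h)$ correspond to those of $f+h$ near $0$. This correspondence identifies the kernels of the Hessians, so it takes folds to folds. Moreover,
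\begin{equation}\label{eq: envelope}
\frac d{dt}\Big|_{t=0}\Phi(y,h+t\dot h)=\dot h(\psi(y,h)).
\end{equation}

We will use the special perturbations
$$h_{b,s}(z)=\langle b,z\rangle+\frac s2|z|^2,\qquad b\in K,\ s\in\R.$$
On $M$ we have $\langle b,z\rangle=\langle b,y\rangle$. Hence adding $h_{b,0}$ to $h$ leaves $\psi$ unchanged and adds $\langle b,y\rangle$ to $\Phi$.

The function $f+h_{0,s}$ is critical at $0$. Its Hessian $\Hess f+s$ respects the splitting $K\oplus K^\perp$. Thus $\psi(y,h_{0,s})=y+O(|y|^2)$, and \eqref{eq: envelope} gives
\begin{equation}\label{eq: expansion}
\Phi(y,h_{b,s})=\Phi(y,0)+\langle b,y\rangle+\frac s2|y|^2+s\cdot O(|y|^3).
\end{equation}

\subsection{Critical manifolds}

\begin{prop}\label{prop: bott}
For every $f\in\cS$, the restriction $f|_M$ is a Morse--Bott function.
\end{prop}

\begin{proof}
We have to show that $\Phi(\cdot,0)$ vanishes identically. Otherwise, by analyticity,
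$$\Phi(y,0)=Q(y)+O(|y|^{k+1})$$
for a non-zero homogeneous polynomial $Q$ of degree $k\geq3$. Replacing $f$ by $-f$ if necessary, we may assume that the maximum $\mu=Q(e)$ of $Q$ on the unit sphere of $K$ is positive.

The vector $e$ is an eigenvector of $\Hess_eQ$ with eigenvalue $k(k-1)\mu$. On $e^\perp$ we have $\Hess_eQ\leq k\mu$, by maximality. So this eigenvalue is simple. The third derivative of $Q$ at $e$ in the direction $e$ equals $k(k-1)(k-2)\mu\neq0$.

By \eqref{eq: expansion}, as $\epsilon\to0$ the functions
$$\Phi_\epsilon(y,b,s)=\epsilon^{-k}\,\Phi\big(\epsilon y,\,h_{\epsilon^{k-1}b,\,\epsilon^{k-2}s}\big)$$
converge to $Q(y)+\langle b,y\rangle+\frac s2|y|^2$, locally uniformly with all derivatives. Their Hessians in $y$ do not depend on $b$.

For small $\epsilon$ we therefore find $s$ close to $-k(k-1)\mu$ with the following property. The Hessian of $\Phi_\epsilon$ at $y=e$ has a one-dimensional kernel close to $\R e$, and the third derivative along this kernel is non-zero. Now choose $b$ so that $e$ is a critical point. Such $b$ stays bounded as $\epsilon\to0$. We have produced a fold, in contradiction to Corollary \ref{cor: analytic}.
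\end{proof}

\subsection{Blow-ups}
Near a critical manifold $C$ of $f$, the function $f+t\ell$ behaves like the restriction of $\ell$ to $C$.

\begin{lem}\label{lem: blow}
Let $C$ be a critical manifold of $f\in\cS$. Let $\ell\in\cS$, and let $x$ be a critical point of $\ell|_C$.
\begin{enumerate}
\item Assume that $x$ is non-degenerate for $\ell|_C$. Then, for all $(t,h)\in\R\times\cS$ close to $(0,\ell)$ with $t\neq0$, the function $f+th$ has a non-degenerate critical point. This point converges to $x$ as $(t,h)\to(0,\ell)$.
\item Assume that $x$ is degenerate for $\ell|_C$. Then there are $(t,h)$ arbitrarily close to $(0,\ell)$, with $t\neq0$, such that $f+th$ has a degenerate critical point.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Subsection \ref{subsec: reduction} at $x$. The map $\psi(\cdot,0)$ parametrizes $C$ near $x$, and $\Phi(\cdot,0)=0$. By \eqref{eq: envelope}, there is an analytic function $G$ with
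$$\Phi(y,th)=t\,G(y,t,h),\qquad G(y,0,h)=h(\psi(y,0)).$$
Now (1) follows from the implicit function theorem.

For (2), take $h=\ell+h_{b,s}$. Then $G$ depends on $b$ only through the summand $\langle b,y\rangle$. For $t=0$ and $b=0$, the point $y=0$ is critical for $G$, with Hessian $\Hess_x(\ell|_C)+s$.

Fix a small $\delta>0$. For $s=\delta$ and $s=-\delta$ these Hessians are non-degenerate and have different indices. The same holds for the Hessians of $G$ at $y=0$ for all small $t$. Hence, for each such $t$, there is some $s\in(-\delta,\delta)$ for which the Hessian of $G$ at $y=0$ is singular. Finally, we choose $b=O(t)$ so that $y=0$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: infinitesimal}]
We prove the statement for all $f\in\cS$. The Morse--Bott property is Proposition \ref{prop: bott}. Let $C,C'$ be critical manifolds of $f$, possibly equal, and let $p$ be a focal point of $C'$. We claim that all critical points of $L_p|_C$ are degenerate.

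Assume the contrary. By Lemma \ref{lem: blow}, there are $(t,h)$ arbitrarily close to $(0,L_p)$, with $t\neq0$, such that $f+th$ has both a degenerate and a non-degenerate critical point. The coefficient of $|z|^2$ in $f+th$ is non-zero for such $(t,h)$, whether or not $f$ is linear. This contradicts the total focality of $M$ and proves the claim.

For $C=C'$, the claim says that $C$ is totally focal. In general, $L_p$ attains a minimum on the closed set $C$, so $p$ is a focal point of $C$. By symmetry, $C$ and $C'$ have the same focal set.
\end{proof}

\section{Double normals}\label{sec: double}

\subsection{Setting}
We prove Theorem \ref{thm: main} by induction on $d=\dim M$, for all $n$ simultaneously. The case $d=0$ is trivial. From now on $M$ is compact and totally focal, and the theorem is assumed in dimensions less than $d$.

Let $\beta$ be the number of sheets in Corollary \ref{cor: cover}. Thus $L_p|_M$ has exactly $\beta$ critical points for every non-focal point $p$. Consider
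$$\tilde M=\{(x,y)\in M\times M:\ x-y\in\nu_yM\}\cong E^{-1}(M).$$
By Corollary \ref{cor: cover}, the projection $(x,y)\mapsto x$ is a smooth $\beta$-sheeted covering $\tilde M\to M$. We use it to identify tangent spaces. The diagonal is one of the components of $\tilde M$.

Set $\rho(x,y)=|x-y|$. Since $x-y$ is normal at $y$, the gradient of $\rho^2/2$ is the projection of $x-y$ to $T_xM$. So the critical points of $\rho$ off the diagonal are exactly the \emph{double normals} of $M$.

\subsection{Rigidity}

\begin{prop}\label{prop: double}
For all $(x,y)\in\tilde M$ we have $T_xM=T_yM$.
\end{prop}

\begin{proof}
Let $W$ be a component of $\tilde M$ other than the diagonal. Let $W_0\subset W$ be the non-empty compact set on which $\rho|_W$ attains its minimum $\rho_0>0$.

Fix $(x,y)\in W_0$. Then $\eta=y-x$ is normal to $M$ at both $x$ and $y$. Let $\kappa$ be any eigenvalue of $A_\eta$ on $T_xM$, and let $T$ be its eigenspace. Since $y$ is not a focal point, $\kappa\neq1$.

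Consider the function $f=f_{\eta,\kappa}$ from \eqref{eq: f}, its Euclidean gradient $\nabla f(z)=\kappa(z-x)-\eta$, and the affine map
$$\sigma(z)=z-\nabla f(z).$$
The linear part of $\sigma$ is $(1-\kappa)\,Id$, and
\begin{equation}\label{eq: sigma}
\sigma(x)=y,\qquad \nabla f(\sigma(z))=(1-\kappa)\nabla f(z).
\end{equation}
In particular, $x$ and $y$ are both critical points of $f|_M$. Let $C$ and $C'$ be the critical manifolds through $x$ and $y$. Then $T_xC=T$. We claim that
\begin{equation}\label{eq: claim}
(z,\sigma(z))\in W_0\quad\text{for all } z\in C.
\end{equation}

Assume first that $f$ is not constant on $M$. Then $C$ and $C'$ have dimension less than $d$. By Theorem \ref{thm: infinitesimal}, they are totally focal and have the same focal set. By induction they are isoparametric. By Lemma \ref{lem: same}, they are fibers of the same submetry.

The field $-\nabla f$ is normal to $M$ along $C$, hence normal to $C$. Its derivative $-\kappa\,Id$ preserves the tangent spaces of $C$. So it is a parallel normal field of $C$, of constant length $\rho_0$. Therefore $\sigma(C)$ is a fiber of the submetry. It contains $y$, so $\sigma(C)=C'$.

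Thus, for $z\in C$, the vector $\nabla f(\sigma(z))$ is normal to $M$ at $\sigma(z)$. By \eqref{eq: sigma}, so is $z-\sigma(z)=\nabla f(z)$. Hence $(z,\sigma(z))\in\tilde M$. Since $C$ is connected and $|z-\sigma(z)|=\rho_0$, we obtain \eqref{eq: claim}.

Assume now that $f$ is constant on $M$, so that $C=M$. From $f(y)=f(x)=0$ we get $\kappa=2$. Then $M$ lies in the sphere $\{f=0\}$ of diameter $\rho_0$, and $\sigma$ is the antipodal map of this sphere. As $\rho\geq\rho_0$ on $W$, every pair in $W$ is antipodal. Since $W$ covers $M$, we obtain \eqref{eq: claim} in this case too.

The claim has two consequences. First, $\sigma(C)\subset M$ gives $T\subset T_yM$. The eigenspaces $T$ span $T_xM$, hence $T_xM=T_yM$ for all $(x,y)\in W_0$.

Second, the velocities of smooth curves in $W_0$ through any given point of $W_0$ span the tangent space of $W$. This forces $W_0=W$, by the standard touching argument, compare \cite{Bony}. Indeed, otherwise some small open metric ball in $W\setminus W_0$ would have a point of $W_0$ on its smooth boundary. All curves in $W_0$ through this point would be tangent to that boundary, which is impossible.
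\end{proof}

\section{Normal bundle and principal curvatures}\label{sec: end}

\subsection{Flatness}
On a small connected open set $O\subset M$, let $y_1,\dots,y_\beta:O\to M$ be the local sections of $\tilde M\to M$, with $y_1(x)=x$. Set $\eta_i(x)=y_i(x)-x$. By Proposition \ref{prop: double}, the fields $\eta_i$ are normal, and their derivatives are tangent to $M$. Hence they are parallel normal fields.

\begin{lem}\label{lem: plane}
Let $x\in O$. The non-focal points $p$ are dense in the plane $x+\nu_xM$. For each of them, the critical points of $L_p|_M$ are exactly $y_1(x),\dots,y_\beta(x)$.
\end{lem}

\begin{proof}
By total focality, a point $p$ of this plane is focal if and only if $\det(1-A_{p-x})=0$. This gives the density. By Proposition \ref{prop: double}, the plane is also the normal plane of $M$ at each $y_i(x)$. So these $\beta$ distinct points are critical for $L_p|_M$. If $p$ is not focal, there are no others.
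\end{proof}

\begin{lem}\label{lem: flat}
The normal bundle of $M$ is flat.
\end{lem}

\begin{proof}
Let $x\in O$, and let $v\in\nu_xM$ be orthogonal to all $\eta_i(x)$. For $s\in\R$, the function $L_{x+sv}$ differs by a constant from
$$z\mapsto L_x(z)-s\langle v,z-x\rangle .$$
By Lemma \ref{lem: plane} and continuity, its minimum on $M$ is attained at one of the points $y_i(x)$. Hence $s\langle v,z-x\rangle\leq L_x(z)$ for all $z\in M$ and all $s\in\R$. So $v$ is orthogonal to the affine hull of $M$, and it extends to a constant normal field.

Thus $\nu_xM$ is spanned by values of local parallel normal fields.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $v$ be a parallel normal field on $O$. Let $\kappa\neq0$ be an eigenvalue of $A_v$ at a point $x\in O$, and set $q=x+v/\kappa$. The critical manifold $C$ of $L_q|_M$ through $x$ is compact, has positive dimension and is totally focal, by Theorem \ref{thm: infinitesimal}.

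The function $L_x|_C$ has a non-degenerate minimum at $x$. Hence any maximum point $z\neq x$ of $L_x|_C$ is non-degenerate too. By Lemma \ref{lem: blow}(1), the functions $L_q+tL_x$ have non-degenerate critical points $z_t$ on $M$ which converge to $z$ as $t\to0$.

Up to an additive constant, $L_q+tL_x$ equals $(1+t)L_p$, where
$$p=\frac{q+tx}{1+t}\in x+\nu_xM .$$
The point $p$ is not focal, since $z_t$ is non-degenerate. By Lemma \ref{lem: plane}, each $z_t$ is one of the points $y_i(x)$. So $z=y_i(x)$ for some $i\neq1$. The equality $L_q(z)=L_q(x)$ now reads
$$\kappa=\frac{2\langle v,\eta_i\rangle}{|\eta_i|^2}.$$
The right hand side is constant on $O$, because $v$ and $\eta_i$ are parallel.

Hence the eigenvalues of $A_v$ take only finitely many values on $O$. By continuity they are constant. Together with Lemma \ref{lem: flat}, this shows that $M$ is isoparametric and completes the induction.
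\end{proof}

Corollary \ref{cor: submetry} follows from Theorems \ref{thm: main} and \ref{thm: terng}. For Corollary \ref{cor: noncompact}, note that the critical manifolds of $L_p|_M$ are closed subsets of spheres, hence compact. It remains to apply Theorem \ref{thm: infinitesimal}, Theorem \ref{thm: main} and Lemma \ref{lem: same}.

\subsection{Non-compact examples}
The simplest member of the following family, $m=l=1$, is the classical taut M\"obius band in $\R^4$.

\begin{ex}\label{ex: band}
Let $m\geq1$, and let $S_0,\dots,S_m$ be symmetric operators on $\R^{2l}$ with $S_iS_j+S_jS_i=2\delta_{ij}\,Id$. For $a\in\mathbb S^m$ set $S_a=\sum a_iS_i$, and consider
$$M=\{(a,u)\in\mathbb S^m\times\R^{2l}:\ S_au=u\}\subset\R^{m+1}\times\R^{2l}.$$
Let $p=(b,w)$. On the fiber over $a$, the only critical point of $2L_p$ is a non-degenerate minimum, with value
$$|a-b|^2+\tfrac12\big(|w|^2-\langle S_aw,w\rangle\big).$$
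On $\mathbb S^m$ this is an affine function of $a$. It is either constant or has exactly two critical points, both non-degenerate. Hence $M$ is totally focal.

On the other hand, $M$ is non-compact and is not invariant under any non-trivial translation. A complete isoparametric submanifold is the product of a compact one and an affine space, \cite{PT}. So $M$ is not isoparametric.
\end{ex}

\end{document}
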